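\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Uniruledness of real Liouville domains]{A short proof of the uniruledness criterion for real Liouville domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real Liouville domain is uniruled if each real point of its completion lies on an invariant finite energy plane of energy at most one. Frauenfelder and van Koert derived this property from an embedding into a closed real symplectic manifold with an odd Gromov--Witten invariant. This note gives a short proof of their theorem. Apart from the basic, non-equivariant theory of holomorphic spheres, it uses a mod~$2$ intersection number, Stokes' theorem, the Riemann mapping theorem and Jensen's formula.
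\end{abstract}

\maketitle

\section{Introduction}

A Liouville domain $(W,\lambda)$ becomes a {\bf real Liouville domain} once it is equipped with a smooth involution $\varrho$ such that
$$
\varrho^*\lambda=-\lambda .
$$
Such an involution reverses the Reeb flow on $\partial W$, and a periodic Reeb orbit $x$ is {\bf symmetric} if $\varrho(x(-t))=x(t)$. Brake orbits and the symmetric orbits of the restricted three body problem are the classical examples.

Frauenfelder and van Koert \cite{FvK} find symmetric orbits at the ends of holomorphic planes in the completion $V$ of $W$, to which $\lambda$ and $\varrho$ extend. An almost complex structure is {\bf anti-invariant} if $\varrho^*J=-J$. A map $w$ defined on $\C$, on a disk centered at $0$, or on $\CP^1=\C\cup\{\infty\}$ is {\bf invariant} if $\varrho(w(\bar z))=w(z)$. We use both terms for any manifold with an involution. The following notion from \cite{FvK} is modeled on one of McLean \cite{McLean}; the remaining terms in it are recalled in Section~\ref{sec:def}.

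\begin{fed}
The domain $(W,\lambda,\varrho)$ is {\bf real uniruled} if, whenever $J$ is an anti-invariant SFT-like almost complex structure on $V$ and $p\in V$ is fixed by $\varrho$, some invariant finite energy plane $w$ with $E(w)\le 1$ passes through $p$.
\end{fed}

If $\varrho$ has a fixed point, an asymptotic limit of such a plane is a symmetric orbit of period at most~$1$, see \cite[Theorem 1.3]{FvK}. The criterion for uniruledness involves a closed symplectic manifold $(M,\omega)$ whose class $[\omega]$ is integral.

\begin{fed}
A {\bf decoration} $\mathcal D=(\Sigma,A,S)$ of $(M,\omega)$ consists of a closed symplectic hypersurface $\Sigma$ Poincar\'e dual to $[\omega]$ over $\R$, a spherical class $A\in H_2(M;\Z)$ and a closed submanifold $S\subset\Sigma$ such that
\begin{description}
\item[(i)] $A\circ[\Sigma]=1$,
\item[(ii)] $GW_A([S],[\mathrm{pt}])$ is odd.
\end{description}
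If moreover $\rho$ is an involution of $M$ which preserves $\Sigma$ and $S$ and satisfies $\rho^*\omega=-\omega$ and $\rho_*A=-A$, then $(M,\omega,\mathcal D,\rho)$ is a {\bf decorated real symplectic manifold}.
\end{fed}

\begin{rem}
Condition (i) says that $\langle[\omega],A\rangle=1$. It implies two further requirements of \cite{FvK}, namely that $[\omega]$ is primitive and that $A$ is not a sum of two spherical classes of positive area.
\end{rem}

\begin{fed}
A {\bf Christmas tree} $(W,\lambda,\varrho,\varepsilon)$ is a real Liouville domain with a codimension zero embedding $\varepsilon\colon W\to M\setminus\Sigma$, for some decorated real symplectic manifold $(M,\omega,\mathcal D,\rho)$, such that $\varepsilon^*\omega=d\lambda$ and $\varepsilon\circ\varrho=\rho\circ\varepsilon$.
\end{fed}

Examples in projective quadrics are described in \cite[Section 3]{FvK}. Our aim is a short proof of the following result.

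\begin{thm}[{Frauenfelder--van Koert \cite[Theorem 1.13]{FvK}}]\label{main}
Every Christmas tree with $b_1(W)=0$ is real uniruled.
\end{thm}

The plan of passing from spheres to disks to planes, and the idea that non-invariant spheres come in pairs, are those of \cite{FvK}. Each of the three steps is carried out differently.

To find invariant spheres, Frauenfelder and van Koert perturb $J$ among the anti-invariant structures for which $\Sigma$ is holomorphic. This calls for a transversality argument adapted to $\rho$, the classification of anti-holomorphic involutions of $\CP^1$, and positivity of intersections. We need none of these. Our perturbations are not symmetric; instead $\rho$ acts on a finite dimensional family of them, and an odd intersection number forces a fixed point. The topological lemma behind this is an elementary relative of the theorems of Bredon \cite{Bredon} and Browder \cite{Browder} on pulling back fixed points.

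To cut a disk out of the sphere, they extend $\lambda$ to a real Liouville form on the complement of a neighborhood of $\Sigma$ and use that the sphere meets $\Sigma$ only once. We observe instead that each boundary circle contributes a positive integer to the total area, which is $1$. The sign computation involved is the one from the integrated maximum principle of Abouzaid and Seidel \cite[Lemma 7.2]{AS}, and serves the same purpose in \cite[Section 2]{McLean} and \cite[Lemma 5.2]{FvK}.

Finally, they obtain the plane by normalizing the gradient of the disks. Another common route from curves in a domain to curves in its completion is SFT compactness \cite{BEHWZ}, as in \cite{CM,MZ}. We normalize a circular mean of a subharmonic function, and the classical growth estimate from Jensen's formula then gives convergence. The disks are never recentered, so the limit is invariant and passes through the given point.

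\section{Definitions and standard facts on holomorphic curves}\label{sec:def}

Let $(W,\lambda)$ be a Liouville domain, $\alpha=\lambda|_{\partial W}$ its contact form and $R$ the Reeb vector field. The {\bf completion} is
$$
V=W\cup\big([0,\infty)\times\partial W\big),\qquad \lambda=e^r\alpha\ \text{ on the end},
$$
where $r$ is the coordinate on $[0,\infty)$. We extend $r$ by zero over $W$. The Liouville vector field equals $\partial_r$ on the end. Its flow $\psi_t$ satisfies $\psi_t^*\lambda=e^t\lambda$, and $\psi_t(W)=\{r\le t\}$ for $t\geq0$. In the real case $\varrho$ acts on the end by $(r,x)\mapsto(r,\varrho(x))$ and commutes with $\psi_t$.

A $d\lambda$-compatible almost complex structure $J$ on $V$ is {\bf SFT-like} if on the end it is invariant under translation in $r$, preserves the contact structure, and sends $\partial_r$ to $R$. On the end we then have
\begin{equation}\label{eq:J}
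\alpha\circ J=dr,\qquad dr\circ J=-\alpha .
\end{equation}
For a smooth nondecreasing function $\phi\colon\R\to[0,\infty)$ put $\lambda_\phi=\phi(r)e^{-r}\lambda$. This form is locally Lipschitz, which suffices for Stokes' theorem. Its differential is $\phi(0)\,d\lambda$ on $W$ and $\phi'(r)\,dr\wedge\alpha+\phi(r)\,d\alpha$ outside $W$, so it is nonnegative on complex lines. Let $\Lambda$ consist of those $\phi$ which are bounded by $1$ and constant on $(-\infty,0]$. A $J$-holomorphic map $w\colon\C\to V$ has {\bf SFT energy}
$$
E(w)=\sup_{\phi\in\Lambda}\int_\C w^*d\lambda_\phi ,
$$
and it is a {\bf finite energy plane} if $0<E(w)<\infty$.

Write $\D_s=\{z\in\C:|z|\le s\}$. A {\bf disk of height} $t>0$ is a smooth $J$-holomorphic map $v\colon\D_s\to V$ with $r\circ v=t$ on $\partial\D_s$. Its {\bf action} is $\mathcal A(v)=\int_{\partial\D_s}v^*\alpha$. For every smooth nondecreasing $\phi\geq0$ we have
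\begin{equation}\label{eq:stokes}
v^*d\lambda_\phi\ge0,\qquad \int_{\D_s}v^*d\lambda_\phi=\phi(t)\,\mathcal A(v).
\end{equation}

We use four facts from the book of McDuff and Salamon \cite{MS}. None of them involves an involution.

\begin{description}
\item[(F1)] A sequence of $J$-holomorphic maps from an open disk to a fixed compact subset of $V$, with bounded $d\lambda$-area, has a $C^\infty_{\mathrm{loc}}$-convergent subsequence.
\end{description}
Indeed, a gradient blow-up would produce a nonconstant holomorphic sphere in the exact manifold $V$, see \cite[Sections 4.1 and 4.2]{MS}.

Now let $(M,\omega)$ carry a decoration $(\Sigma,A,S)$. For an $\omega$-compatible $J$ let $\Hol(J)$ be the space of $J$-holomorphic maps $\CP^1\to M$ in the class $A$, and let $G=PSL_2(\C)$. Every nonconstant holomorphic sphere has area at least $1$. Hence the elements of $\Hol(J)$ are simple, and Gromov compactness \cite[Theorem 5.3.1]{MS} takes the form (F2). Fact (F3) is the surjectivity of the universal linearized operator at a simple curve, see \cite[Proposition 3.2.1]{MS} and its proof.

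\begin{description}
\item[(F2)] If $J_k\to J$ in $C^\infty$ and $u_k\in\Hol(J_k)$, then after reparametrization by elements of $G$ a subsequence converges in $C^\infty$ to an element of $\Hol(J)$.
\item[(F3)] For $u\in\Hol(J)$ the linearized Cauchy--Riemann operator $D_u$ is Fredholm. Its cokernel is spanned by the classes of the forms $K(u)\circ du\circ i$, where $K$ runs through the smooth infinitesimal deformations of $J$ as a compatible almost complex structure.
\end{description}

Let $(J_y)_{y\in B}$ be a smooth family of compatible structures, where $B$ is open in a finite dimensional vector space, and let $u\in\Hol(J_y)$. The family is {\bf regular at} $(y,u)$ if the deformations $K$ tangent to the family at $y$ already span the cokernel of $D_u$. This condition is open in $(y,u)$ and unaffected by reparametrization.

\begin{description}
\item[(F4)] If the family is regular at all such pairs, then
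$$
N=\big\{(y,u,z_1,z_2): y\in B,\ u\in\Hol(J_y),\ z_1,z_2\in\CP^1\big\}/G
$$
is a finite dimensional manifold on which the maps $\pi=y$ and $\ev=(u(z_1),u(z_2))$ are smooth. If $y$ is a regular value of $\pi$ and $p\in M$, then $GW_A([S],[\mathrm{pt}])$ is the intersection number of $\ev\colon\pi^{-1}(y)\to M\times M$ with $S\times\{p\}$.
\end{description}
The first assertion is the implicit function theorem, together with the fact that $G$ acts freely and properly on simple spheres. The second is the definition of the invariant \cite[Section 7.1]{MS}, because at a regular value all the operators $D_u$ are onto. Note that $\pi^{-1}(y)$ is compact by (F2), and that allowing $z_1=z_2$ adds only a subset of codimension two.

\section{Existence of invariant spheres}

In this section we prove the following version of \cite[Theorem 4.1]{FvK}, in which $\Sigma$ need not be holomorphic.

\begin{thm}\label{spheres}
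Let $(M,\omega,\mathcal D,\rho)$ be a decorated real symplectic manifold, $J$ an anti-invariant compatible almost complex structure, and $p\in\Fix(\rho)\setminus S$. Then there is an invariant $u\in\Hol(J)$ with $u(0)=p$ and $u(\infty)\in S$.
\end{thm}

The only preparation is a lemma about finite dimensional manifolds without boundary.

\begin{lemma}\label{parity}
Let $f\colon N\to Y$ be a smooth, proper, equivariant map between manifolds with smooth involutions. Let $Z\subset Y$ be a compact invariant submanifold with $\dim N+\dim Z=\dim Y$. If the mod $2$ intersection number $f\cdot Z$ is nonzero, then $f^{-1}(Z)$ contains a fixed point.
\end{lemma}

\begin{proof}
Suppose that the compact set $f^{-1}(Z)$ lies in the open set $N'\subset N$ where the involution is free. Equivariant maps $N'\to Y$ are the same as sections of the fiber bundle
$$
(N'\times Y)/\Z_2\longrightarrow N'/\Z_2 .
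$$
By the ordinary transversality theorem for sections, a compactly supported homotopy makes the section given by $f$ transverse to $(N'\times Z)/\Z_2$. We obtain an equivariant map $g\colon N\to Y$, transverse to $Z$ and homotopic to $f$ with compact support in $N'$. The finite set $g^{-1}(Z)\subset N'$ carries a free involution, so $f\cdot Z=g\cdot Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spheres}]
For a smooth section $y$ of the bundle $\mathfrak{sp}(TM,\omega)$ of infinitesimally symplectic endomorphisms, the structure
$$
J_y=e^{y}Je^{-y}
$$
is compatible, and $\rho^*J_y=-J_{\rho^*y}$. Every infinitesimal deformation $K$ of $J$ arises in this way, since $K=[y,J]$ for $y=\frac12JK$. By (F3), for each $u\in\Hol(J)$ there is a finite dimensional space of sections $y$ over which the family $(J_y)$ is regular at $(0,u)$. Regularity is open and $\Hol(J)/G$ is compact, so a finite sum $F$ of such spaces works for all $u\in\Hol(J)$. Replacing $F$ by $F+\rho^*F$, we make it invariant under $\rho^*$. By openness and (F2), the family is regular at all pairs $(y,u)$ with $y$ in a small $\rho^*$-invariant open ball $B\subset F$ around $0$.

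Let $N$ be the manifold from (F4), and put
$$
f=(\pi,\ev)\colon N\to B\times M\times M,\qquad Z_y=\{y\}\times S\times\{p\}.
$$
The map $f$ is proper by (F2). By Sard's theorem $\pi$ has a regular value $y$. Since $Z_0$ is isotopic to $Z_y$, (F4) gives
\begin{equation}\label{eq:odd}
f\cdot Z_0\equiv f\cdot Z_y\equiv GW_A([S],[\mathrm{pt}])\equiv1 \pmod 2 .
\end{equation}

For $u\in\Hol(J_y)$ the map $u^\rho(z)=\rho(u(\bar z))$ is $J_{\rho^*y}$-holomorphic and represents $-\rho_*A=A$. Hence
$$
[y,u,z_1,z_2]\longmapsto[\rho^*y,u^\rho,\bar z_1,\bar z_2]
$$
is a smooth involution of $N$. The map $f$ intertwines it with the involution $\rho^*\times\rho\times\rho$, which preserves $Z_0$. Lemma~\ref{parity} yields a fixed point $[0,u,z_1,z_2]$ with $u(z_1)\in S$ and $u(z_2)=p$.

As $p\notin S$, the marked points are distinct, and we may take $z_1=\infty$ and $z_2=0$. Being a fixed point then means that $u^\rho(z)=u(\mu z)$ for some $\mu\in\C^*$. Applying this twice gives $u(z)=u(|\mu|^2z)$, so $|\mu|=1$ because $u$ is simple. Choose $\nu$ with $\nu^2=\mu$. Then
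$$
\rho\big(u(\nu\bar z)\big)=u^\rho(\bar\nu z)=u(\mu\bar\nu z)=u(\nu z),
$$
and $z\mapsto u(\nu z)$ is the required sphere.
\end{proof}

\section{The proof}

From now on we identify $W$ with its image in $M\setminus\Sigma$ and fix an SFT-like structure $J$ on $V$. The Liouville flow shrinks arbitrarily large parts of $V$ into $W$. The first lemma uses this to turn spheres in $M$ into disks of large height in $V$, and the second turns such disks into a plane.

\begin{lemma}\label{disks}
Assume that $b_1(W)=0$. Let $p\in V$ and $k\ge r(p)+1$, and let $J_k$ be a compatible structure on $M$ which equals $\psi_k^*J$ on $W$. Suppose that $u\in\Hol(J_k)$ satisfies $u(0)=\psi_{-k}(p)$ and $u(\infty)\notin W$. Then there is a disk $v\colon\D_1\to V$ of height greater than $k-1$ with $v(0)=p$ and $\mathcal A(v)\le1$. If $W$ is a Christmas tree and $u$ is invariant, then $v$ can be chosen invariant.
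\end{lemma}

\begin{proof}
On the compact set $u^{-1}(W)\subset\C$ consider the $J$-holomorphic map $\tilde u=\psi_k\circ u$. The sphere $u$ has area $1$ and leaves $W$, so
$$
a:=\int_{u^{-1}(W)}u^*\omega<1 .
$$
Choose a regular value $t\in(k-1,k)$ of $r\circ\tilde u$ with $e^{k-t}a\le1$, and let $C$ be the component of $\{r\circ\tilde u\le t\}$ containing $0$. It is a compact, smoothly bounded domain with $0$ in its interior. Along $\partial C$ we have $u^*\lambda=e^{t-k}\tilde u^*\alpha$, and therefore
\begin{equation}\label{eq:action}
\int_{\partial C}\tilde u^*\alpha=e^{k-t}\int_Cu^*\omega\le e^{k-t}a\le1 .
\end{equation}

We claim that $C$ is a disk. The complement of its interior in $\CP^1$ is a disjoint union of closed disks $U_1,\dots,U_\ell$. Put
$$
n_j=\int_{U_j}u^*\omega-\int_{\partial U_j}u^*\lambda .
$$
Stokes' theorem on $C$ gives $n_1+\dots+n_\ell=\int_{\CP^1}u^*\omega=1$. So the claim follows once each $n_j$ is known to be a positive integer.

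If $\eta$ is the outward normal of $C$, then $i\eta$ orients $\partial C$, and by \eqref{eq:J}
$$
\tilde u^*\alpha(i\eta)=d(r\circ\tilde u)(\eta)>0 .
$$
The circle $\partial U_j$ carries the opposite orientation, so $\int_{\partial U_j}u^*\lambda<0$. Since $u^*\omega\ge0$, we get $n_j>0$. Next, let $\tau$ be a Thom form of $\Sigma$ supported in a tubular neighborhood disjoint from $W$, and write $\omega=\tau+d\beta$. On $W$ the form $\beta-\lambda$ is closed, hence exact because $b_1(W)=0$. Thus $n_j=\int_{U_j}u^*\tau$. This is the intersection number of $u|_{U_j}$ with $\Sigma$, an integer, and the claim is proved.

Let $g\colon\D_1\to C$ be the Riemann map with $g(0)=0$ and $g'(0)>0$. As $\partial C$ is smooth, $g$ is a diffeomorphism up to the boundary \cite[Chapter 3]{Pommerenke}. Then $v=\tilde u\circ g$ has height $t$, sends $0$ to $p$, and has action at most $1$ by \eqref{eq:action}. If $u$ is invariant, then so is $\tilde u$, and $C$ is symmetric under conjugation. Uniqueness of the Riemann map gives $g(\bar z)=\overline{g(z)}$, so $v$ is invariant.
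\end{proof}

\begin{lemma}\label{planes}
Let $v_k\colon\D_1\to V$ be disks with $v_k(0)=p$ and $\mathcal A(v_k)\le1$ whose heights tend to infinity. Then there are real numbers $s_k\to\infty$ such that a subsequence of the maps $w_k(z)=v_k(z/s_k)$ converges in $C^\infty_{\mathrm{loc}}(\C,V)$ to a finite energy plane $w$ with $w(0)=p$ and $E(w)\le1$.
\end{lemma}

\begin{proof}
Fix $\chi\in\Lambda$ which vanishes on $(-\infty,r(p)+1]$ and equals $1$ near $+\infty$, and define
$$
H\colon V\to[0,\infty),\qquad H(q)=\int_0^{r(q)}\chi(\sigma)\,d\sigma .
$$
This function is smooth and proper, and $H(p)=0$. By \eqref{eq:J} we have $-dH\circ J=\lambda_\chi$. Hence every $J$-holomorphic map $v$ satisfies
$$
\Delta(H\circ v)\,dx\wedge dy=v^*d\lambda_\chi\ge0 .
$$
So $H\circ v$ is subharmonic, and the divergence theorem gives Jensen's formula in the form
\begin{equation}\label{eq:jensen}
2\pi s\,m_v'(s)=\int_{\D_s}v^*d\lambda_\chi,\qquad\text{where}\quad m_v(s)=\frac1{2\pi}\int_0^{2\pi}H\big(v(se^{i\theta})\big)\,d\theta .
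\end{equation}

We have $m_{v_k}(0)=0$ and $m_{v_k}(1)\to\infty$. For large $k$ we can therefore choose $s_k>1$ with $m_{v_k}(1/s_k)=1$. The rescaled disks $w_k\colon\D_{s_k}\to V$ then satisfy $m_{w_k}(1)=1$. For them the integral in \eqref{eq:jensen} is at most $1$ by \eqref{eq:stokes}, so
\begin{equation}\label{eq:growth}
m_{w_k}(s)\le1+\frac{\log s}{2\pi},\qquad 1\le s\le s_k .
\end{equation}
At $s=s_k$ the left hand side equals $m_{v_k}(1)$, which shows that $s_k\to\infty$.

Fix $s\ge1$, and let $k$ be so large that $s_k\geq2s$. The function $H\circ w_k$ is nonnegative and subharmonic, and at points of $\D_s$ the Poisson kernel of $\D_{2s}$ is at most $3$. Hence
$$
\max_{\D_s}H\circ w_k\le3\,m_{w_k}(2s).
$$
By \eqref{eq:growth} and properness of $H$, the sets $w_k(\D_s)$ lie in $\{r<T\}$ for some $T$ independent of $k$. Apply \eqref{eq:stokes} with a function $\phi\le2e^T$ that equals $e^r$ on $[0,T]$. Since $\lambda_\phi=\lambda$ on $\{r<T\}$, this gives
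$$
\int_{\D_s}w_k^*d\lambda\le2e^T .
$$
By (F1) and a diagonal argument, a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a $J$-holomorphic map $w\colon\C\to V$ with $w(0)=p$.

The limit satisfies $m_w(0)=0$ and $m_w(1)=1$, so $E(w)>0$ by \eqref{eq:jensen}. Finally, for $\phi\in\Lambda$ and $s>0$, Stokes' theorem and \eqref{eq:stokes} give
$$
\int_{\D_s}w^*d\lambda_\phi=\lim_{k\to\infty}\int_{\partial\D_s}w_k^*\lambda_\phi=\lim_{k\to\infty}\int_{\D_s}w_k^*d\lambda_\phi\le1 .
$$
Hence $E(w)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $J$ be anti-invariant and SFT-like, and let $p\in V$ be fixed by $\varrho$. For each integer $k\ge r(p)+1$ the structure $\psi_k^*J$ on $W$ is compatible and anti-invariant, so the metric $\omega(\cdot,\psi_k^*J\,\cdot)$ on $W$ is $\rho$-invariant. Extend this metric to $M$ and average it over $\rho$. Polar decomposition of $\omega$ with respect to the resulting metric gives an anti-invariant compatible structure $J_k$ on $M$ which equals $\psi_k^*J$ on $W$.

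The point $\psi_{-k}(p)\in W$ is fixed by $\rho$, and $S$ is disjoint from $W$. Theorem~\ref{spheres} therefore provides an invariant sphere $u_k\in\Hol(J_k)$ with $u_k(0)=\psi_{-k}(p)$ and $u_k(\infty)\notin W$. Lemma~\ref{disks} turns it into an invariant disk $v_k$ of height greater than $k-1$ with $v_k(0)=p$ and $\mathcal A(v_k)\le1$. By Lemma~\ref{planes}, real dilations of these disks subconverge to a finite energy plane $w$ with $w(0)=p$ and $E(w)\le1$. Real dilations commute with conjugation, so $w$ is invariant.
\end{proof}

\begin{rem}
If the disks are normalized by $\max|dw_k|=1$, as in \cite[Section 5]{FvK}, a further argument is needed to see that the limit through $p$ is nonconstant, because the points where the maximum is attained might escape to infinity. The condition $m_{w_k}(1)=1$ concerns a fixed circle and passes to the limit.
\end{rem}

Without the involution, the same argument gives the uniruledness statement of \cite[Corollary 5.3]{FvK}.

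\begin{cor}
Let $(\Sigma,A,S)$ be a decoration of $(M,\omega)$, and let $(W,\lambda)$ be a Liouville domain with $b_1(W)=0$, symplectically embedded in $M\setminus\Sigma$ with codimension zero. Then for every SFT-like $J$, each point of $V$ lies on a finite energy plane of energy at most $1$.
\end{cor}

\begin{proof}
Extend $\psi_k^*J$ to any compatible structure $J_k$ on $M$. The derivation of \eqref{eq:odd} does not need $\rho$, and shows that $f^{-1}(Z_0)$ is nonempty. This supplies the spheres $u_k$, and Lemmas~\ref{disks} and~\ref{planes} apply as before.
\end{proof}

\end{document}
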